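# A short proof of the limit theorem for dynamical systems perturbed by a null-recurrent motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pajor-Gyulai and Salins identified the fluctuations of an ordinary differential equation that is perturbed when a fast null-recurrent diffusion is near zero. Their proof uses correctors, a Freidlin–Wentzell analysis of crossings of a thin layer, and semigroup theory. We give a proof that needs none of these. The local time fields of the fast motion are tight, and once they converge, the averaging reduces to a deterministic lemma. The same argument gives their two companion theorems. We also prove the characterization by a martingale problem, whose original formulation needs two repairs.

## 1. The theorem

Let $W$ be a $k$-dimensional Brownian motion. Let $(X^\varepsilon,Y^\varepsilon)\in\mathbb R\times\mathbb R^d$ start at $(x_0,y_0)$ and solve

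$$
\begin{aligned}
dX^\varepsilon&=\varphi(X^\varepsilon/\varepsilon,Y^\varepsilon)\,dW,\\
dY^\varepsilon&=\big[b_1(Y^\varepsilon)+b_2(X^\varepsilon/\varepsilon,Y^\varepsilon)\big]dt+\sigma(X^\varepsilon/\varepsilon,Y^\varepsilon)\,dW .
\end{aligned}
$$

We use the hypotheses of [1], except that $b_1$ needs only one derivative instead of two.

- **(H1)** $\varphi,b_2,\sigma$ are Lipschitz, and $b_1$ is $C^1$ with bounded Jacobian $b_1'$.
- **(H2)** $\sup_y|b_2(\cdot,y)|$ and $\sup_y|\sigma(\cdot,y)|^2$ are integrable on $\mathbb R$.
- **(H3)** $0<c_1\le|\varphi|^2\le c_2<\infty$.
- **(H4)** With $m=|\varphi|^{-2}$, the limits $m_\pm(y)=\lim_{x\to\pm\infty}x^{-1}\int_0^x m(u,y)\,du$ exist for each $y$.

Let $\bar m(x,y)$ equal $m_+(y)$ for $x\ge0$ and $m_-(y)$ for $x<0$. Put

$$
a=1/\bar m,\qquad \beta(y)=\int_{\mathbb R}(mb_2)(u,y)\,du,\qquad \alpha(y)=\int_{\mathbb R}(m\sigma\sigma^{T})(u,y)\,du .
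$$

Then $m$ and $m_\pm$ are Lipschitz, $c_1\le a\le c_2$, and $\alpha,\beta$ are bounded and continuous.

Let $y_t$ solve $\dot y=b_1(y)$ from $y_0$. We treat three processes, each with its own limit coefficients $F,\gamma,A$, which are functions of a variable $z\in\mathbb R^n$.

| Case | Process | $z$ | $F(z)$ | $\gamma(z)$ | $A(z)$ |
|---|---|---|---|---|---|
| I | $(X^\varepsilon_t,\,y_t,\,\varepsilon^{-1/2}(Y^\varepsilon_t-y_t))$ | $(y,\zeta)$ | $(b_1(y),\,b_1'(y)\zeta)$ | $0$ | $\mathrm{diag}(0,\alpha(y))$ |
| II: $\sigma=0$ | $(X^\varepsilon_t,\,y_t,\,\varepsilon^{-1}(Y^\varepsilon_t-y_t))$ | $(y,\zeta)$ | $(b_1(y),\,b_1'(y)\zeta)$ | $(0,\beta(y))$ | $0$ |
| III: $b_1=0$ | $(\varepsilon X^\varepsilon_{t/\varepsilon^2},\,Y^\varepsilon_{t/\varepsilon^2})$ | $y$ | $0$ | $\beta(y)$ | $\alpha(y)$ |

Case I is the main result of [1], Theorem 2.2. Cases II and III are its Theorems 2.4 and 2.6. In Case III only, we assume weak uniqueness from every starting point for

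$$dU=\beta(U)\,dt+\sqrt{\alpha(U)}\,d\widetilde W. \tag{1}$$

This is a standing assumption in the definition of the limit operator in [1, §2].

**The limit equation.** Write $a(x,z)=a(x,y)$, and let $L_t$ be the local time of $X$ at $0$. The equation is

$$dX=\sqrt{a(X,Z)}\,dW^0,\qquad dZ=F(Z)\,dt+\gamma(Z)\,dL+\sqrt{A(Z)}\,dV. \tag{2}$$

Here $W^0$ is a Brownian motion, and $V$ is a continuous martingale with $\langle V^i,V^j\rangle=\delta_{ij}L$ and $\langle V^i,W^0\rangle=0$. In Case I, keeping only the last $d$ components of $V$, it reads

$$dX_t=\sqrt{a(X_t,y_t)}\,dW^0_t,\qquad d\zeta_t=b_1'(y_t)\zeta_t\,dt+\sqrt{\alpha(y_t)}\,dV_t .$$

**The martingale problem.** Define

$$
\mathcal Lf=\tfrac12af_{xx}+F\cdot\nabla_zf\quad(x\ne0),\qquad Gg=\gamma\cdot\nabla g+\tfrac12\operatorname{tr}(A\nabla^2g).
$$

Let $\mathcal C$ consist of the continuous functions $f(x,z)$ such that:

- $f$ is smooth on $\{x\neq0\}$, and $f(0,\cdot)$ is smooth;
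- $\nabla_zf$ and $\nabla_z^2f$ are continuous on $\mathbb R^{1+n}$;
- $\mathcal Lf$ extends continuously to $\mathbb R^{1+n}$.

For such $f$, the derivative $f_{xx}$, and hence $f_x$, has one-sided limits at $x=0$, locally uniformly in $z$. Set

$$
\Gamma f=\tfrac12\big[f_x(0+,\cdot)-f_x(0-,\cdot)\big]+G\big(f(0,\cdot)\big),\qquad N^f_t=f(X_t,Z_t)-\int_0^t\mathcal Lf(X_s,Z_s)\,ds .
$$

Let $\mathcal C_0$ be the set of $f\in\mathcal C$ for which $f$ and $\mathcal Lf$ vanish at infinity. A continuous process $(X,Z)$ *solves the martingale problem* if $N^f$ is a submartingale whenever $f\in\mathcal C_0$ and $\Gamma f\ge0$. This is the Stroock–Varadhan formulation for boundary conditions [7]. It implies that $N^f$ is a martingale under the gluing condition $\Gamma f=0$ of [1].

**Theorem.** *In each case, as $\varepsilon\to0$, the process in the table converges in law in $C([0,\infty),\mathbb R^{1+n})$ to a Markov process $(X,Z)$. The limit starts at $(x_0,y_0,0)$ in Cases I and II, and at $(0,y_0)$ in Case III. Moreover:*

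*(a) It is the unique weak solution of (2).*

*(b) It is the unique solution of the martingale problem. If $\gamma$ and $A$ are $C^1$, the test functions with $\Gamma f=0$ already determine it.*

Part (b) differs from the wording of [1] in two ways. That paper asks for $\nabla_zf\in C^1(\mathbb R^{1+n})$, and it uses only $\Gamma f=0$ even when $A$ is rough. Our limit solves that problem too, since it has fewer test functions. Section 6 shows that either restriction makes the uniqueness assertion false in general. The convergence, the Markov property and equation (2) are as stated in [1].

### Previous work and what is new

Khasminskii and Krylov [3] proved the first-order averaging principle for null-recurrent fast motions. Pajor-Gyulai and Salins [2] gave an elementary proof of Case I when the fast and slow noises are independent and the fast coefficient is an integrable perturbation of a function of $y$. Related work treats backward equations [10], deterministic fast flows without feedback [11], and homogenization of many interfaces [12].

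The only proof of the general theorem that I know is the one in [1]. After establishing tightness, it uses:

1. the corrector argument of [3];
2. a version of the Freidlin–Wentzell gluing theorem [4], with two auxiliary spatial scales and five hypotheses, verified through eleven lemmas;
3. Peskir's change-of-variable formula with local time on surfaces [5];
4. the Hille–Yosida theorem and a semigroup uniqueness criterion.

The new contribution is a proof that removes all four. The local time field of $X^\varepsilon$ is a Brownian local time field read along a Lipschitz clock, so it is tight however $Y^\varepsilon$ feeds back into $X^\varepsilon$. Integrating the coefficients against this field produces both the Cesàro average and the interface terms (Lemma 1). Uniqueness follows by conditioning on a Brownian motion. Convergence, part (a) and the Markov property are proved in Sections 3 and 4, without the martingale problem.

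Several ingredients have precedents. Rescaling Brownian local time to obtain a Brownian motion run at local time is classical, and is associated with Papanicolaou, Stroock and Varadhan; see [6, XIII.2]. Freezing the slow variable and conditioning on the fast noise are used in [2] for independent noises. The moment bound for tightness, the reading of (H4) as weak convergence, the time-change description of the limit, and test functions of the form $g-|x|Gg$ appear in [1]. No result of [1], [2] or [3] is used below.

## 2. Preliminaries

We use textbook stochastic calculus [6]: the Itô and Tanaka formulas, the Burkholder–Davis–Gundy (BDG) and Kunita–Watanabe inequalities, Itô's representation theorem, and Kolmogorov's tightness criterion. We also use Skorokhod's representation theorem, and the fact that an almost sure locally uniform limit of continuous local martingales is a local martingale.

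Two facts about a continuous local martingale $X$ with bracket $Q=\langle X\rangle$ are central.

- [6, VI.1] It has a jointly continuous local time $L(t,x)$, and for all Borel $g\ge0$,
$$\int_0^tg(X_s)\,dQ_s=\int_{\mathbb R}g(x)L(t,x)\,dx. \tag{3}$$
The process $L_t=L(t,0)$ increases only on $\{X=0\}$.
- [6, V.1] If $Q_\infty=\infty$, then $X=X_0+B\circ Q$ for a standard Brownian motion $B$ of the time-changed filtration.

It is convenient to remove the driving noises from (2). Say that a continuous adapted process $(X,Z)$ with deterministic starting point **satisfies (S)** if $X$ and

$$M=Z-Z_0-\int_0^\cdot F(Z)\,ds-\int_0^\cdot\gamma(Z)\,dL$$

are local martingales with

$$\langle X\rangle=\int_0^\cdot a(X,Z)\,ds,\qquad \langle M\rangle=\int_0^\cdot A(Z)\,dL .$$

Tanaka's formula then gives $\mathbb EL_t<\infty$, so $X$ and $M$ are square-integrable martingales. The measure $d\langle M\rangle$ is carried by $\{X=0\}$, which is $d\langle X\rangle$-null by (3). The Kunita–Watanabe inequality therefore gives

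$$\langle X,M\rangle=0. \tag{4}$$

This is why correlation between the fast and slow noises causes no difficulty.

*Equation (2) and (S) have the same solutions in law.* Clearly (2) implies (S). Conversely, given (S), take an independent $n$-dimensional Brownian motion $W'$ and adjoin $W'\circ L$ to the filtration. Put

$$W^0=\int a^{-1/2}\,dX,\qquad V=\int(\sqrt A)^{+}\,dM+\int\Pi\,d(W'\circ L),$$

where $+$ denotes the pseudoinverse and $\Pi$ is the orthogonal projection onto $\ker A(Z)$. Then $\langle W^0\rangle_t=t$, $\langle V^i,V^j\rangle=\delta_{ij}L$ and $\int\sqrt A\,dV=M$. Finally, $\langle V,W^0\rangle=0$ by the argument for (4).

## 3. Averaging

The following lemma is deterministic.

**Lemma 1.** *Let $\eta\to0$ along a sequence. Let $X^\eta,Y^\eta,Q^\eta,L^\eta$ be continuous functions converging locally uniformly to $X,Y,Q,L$. Suppose that $Q^\eta$ is nondecreasing, $Q^\eta_0=0$, and $(X^\eta,Q^\eta,L^\eta)$ satisfies (3). Then $(X,Q,L)$ satisfies (3), and for each $t$,*

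$$\int_0^tm(X^\eta_s/\eta,Y^\eta_s)\,dQ^\eta_s\longrightarrow\int_0^t\bar m(X_s,Y_s)\,dQ_s. \tag{5}$$

*If $g$ is continuous and $\sup_{|y|\le R}|g(\cdot,y)|$ is integrable for each $R$, then, locally uniformly in $t$,*

$$\frac1\eta\int_0^tg(X^\eta_s/\eta,Y^\eta_s)\,dQ^\eta_s\longrightarrow\int_0^t\Big(\int_{\mathbb R}g(u,Y_s)\,du\Big)L(ds,0). \tag{6}$$

*Proof.* Identity (3) passes to the limit for continuous compactly supported test functions, and these determine the measures on both sides.

Fix $T$. The paths $X^\eta$ are uniformly bounded on $[0,T]$. Hence the functions $L^\eta(t,\cdot)$, $t\le T$, vanish outside one compact interval. They converge uniformly and are bounded by one constant $K$.

First replace $Y^\eta$ and $Y$ by a constant $y$. By (3), the left sides of (5) and (6) become

$$\int m(x/\eta,y)\,L^\eta(t,x)\,dx\qquad\text{and}\qquad\int g(u,y)\,L^\eta(t,\eta u)\,du .$$

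By (H4), $\int_Im(x/\eta,y)\,dx\to\int_I\bar m(x,y)\,dx$ for every bounded interval $I$. Since $m$ is bounded and step functions are dense in $L^1$, the first expression tends to $\int\bar m(x,y)L(t,x)\,dx$. By (3), this is the right side of (5). The second expression tends to $L(t,0)\int g(u,y)\,du$, uniformly in $t\le T$, by dominated convergence.

Taking differences in $t$ proves (5) and (6) when $Y^\eta$ and $Y$ are both replaced by one step function $\tilde Y$. Given $\delta\in(0,1)$, choose $\tilde Y$ within $\delta/2$ of $Y$ on $[0,T]$. For small $\eta$ it is within $\delta$ of $Y^\eta$. The replacement changes each side of (5) by at most $\mathrm{Lip}(m)\,\delta\sup_\eta Q^\eta_T$. It changes each side of (6) by at most

$$K\int_{\mathbb R}\ \sup_{|y|,|y'|\le R,\ |y-y'|\le\delta}|g(u,y)-g(u,y')|\,du,$$

where $R=2+\sup_{[0,T]}|Y|$. Both bounds tend to $0$ with $\delta$, the second by dominated convergence. ∎

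The next proposition assumes no equation for $Y^\eta$, so it covers all three cases.

**Proposition 2.** *Let $\eta\to0$ along a sequence. Let $X^\eta,Y^\eta$ be continuous adapted processes with $dX^\eta=\varphi(X^\eta/\eta,Y^\eta)\,dW$, where the starting points $X^\eta_0$ are deterministic and converge. Put*

$$D^\eta_t=\frac1\eta\int_0^tb_2(X^\eta/\eta,Y^\eta)\,ds,\qquad M^\eta_t=\frac1{\sqrt\eta}\int_0^t\sigma(X^\eta/\eta,Y^\eta)\,dW .$$

*Then $(X^\eta,D^\eta,M^\eta)$ is tight. If $(X^\eta,Y^\eta,D^\eta,M^\eta)$ converges in law to $(X,Y,D,M)$, then $X$ and $M$ are martingales in a filtration to which all four processes are adapted, and*

$$\langle X\rangle=\int_0^\cdot a(X,Y)\,ds,\qquad D=\int_0^\cdot\beta(Y)\,dL,\qquad\langle M\rangle=\int_0^\cdot\alpha(Y)\,dL. \tag{7}$$

*Proof.* Let $Q^\eta=\langle X^\eta\rangle$, and let $L^\eta$ be the local time field of $X^\eta$. Then $Q^\eta$ is $c_2$-Lipschitz and

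$$dt=m(X^\eta/\eta,Y^\eta)\,dQ^\eta. \tag{8}$$

*Tightness.* Tanaka's formula and BDG give, uniformly in $\eta$ and $x$,

$$\|X^\eta_t-X^\eta_s\|_4+\|L^\eta(t,x)-L^\eta(s,x)\|_4\le C|t-s|^{1/2}.$$

Let $\psi=c_1^{-1}\sup_y(|b_2|+|\sigma|^2)$, which is integrable. By (8) and (3), the increments of $D^\eta$ and of $\operatorname{tr}\langle M^\eta\rangle$ over $[s,t]$ are bounded in norm by

$$\int\psi(u)\big[L^\eta(t,\eta u)-L^\eta(s,\eta u)\big]\,du .$$

By Minkowski's inequality, this has $L^4$ norm at most $C\|\psi\|_1|t-s|^{1/2}$. BDG then gives $\mathbb E|M^\eta_t-M^\eta_s|^8\le C'|t-s|^2$. Kolmogorov's criterion shows that $(X^\eta,D^\eta,M^\eta)$ is tight.

Write $X^\eta=X^\eta_0+B^\eta\circ Q^\eta$, and let $\ell^\eta$ be the local time field of the Brownian motion $B^\eta$. By (3),

$$L^\eta(t,x)=\ell^\eta(Q^\eta_t,\,x-X^\eta_0).$$

The law of $\ell^\eta$ in $C(\mathbb R_+\times\mathbb R)$ does not depend on $\eta$, the clocks $Q^\eta$ lie in a compact set, and composition is continuous. So $(Q^\eta,L^\eta)$ is tight as well.

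*Identification.* Pass to a subsequence and use Skorokhod's representation, so that almost surely

$$(X^\eta,Y^\eta,D^\eta,M^\eta,Q^\eta,L^\eta)\to(X,Y,D,M,Q,L)$$

locally uniformly. Apply Lemma 1 path by path. By (8), the left side of (5) equals $t$. Thus $dt=\bar m(X,Y)\,dQ$, that is, $dQ=a(X,Y)\,dt$. Applying (6) to $g=mb_2$ and $g=m\sigma\sigma^T$ gives

$$D_t=\int_0^t\beta(Y_s)\,L(ds,0),\qquad\langle M^\eta\rangle_t\to\int_0^t\alpha(Y_s)\,L(ds,0).$$

At each fixed time, the martingales

$$X^\eta,\qquad (X^\eta)^2-Q^\eta,\qquad M^\eta,\qquad M^\eta(M^\eta)^T-\langle M^\eta\rangle$$

are bounded in $L^2$ uniformly in $\eta$, by the estimates above. Testing their increments against bounded continuous functions of the past shows that their limits are martingales in the filtration generated by the six limit processes. This identifies $\langle M\rangle$ and gives $\langle X\rangle=Q$. Since $L$ is continuous and satisfies (3), it is the local time field of $X$. ∎

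## 4. Convergence, uniqueness and the Markov property

### Step 1. Subsequential limits exist and satisfy (S)

In Cases I and II, take $\eta=\varepsilon$ and let $\zeta^\varepsilon$ be the normalized deviation in the table. Then

$$\zeta^\varepsilon_t=\int_0^tJ^\varepsilon_s\zeta^\varepsilon_s\,ds+R^\varepsilon_t,\qquad J^\varepsilon_s=\int_0^1b_1'\big(y_s+r(Y^\varepsilon_s-y_s)\big)\,dr .$$

Here $R^\varepsilon=M^\varepsilon+\sqrt\varepsilon D^\varepsilon$ in Case I, and $R^\varepsilon=D^\varepsilon$ in Case II. Since $J^\varepsilon$ is bounded and $R^\varepsilon$ is tight, Gronwall's lemma shows that $\sup_{[0,T]}|\zeta^\varepsilon|$ is bounded in probability. Hence $Y^\varepsilon\to y$ locally uniformly in probability.

By Proposition 2, every sequence $\varepsilon\to0$ has a subsequence along which $(X^\varepsilon,Y^\varepsilon,D^\varepsilon,M^\varepsilon)$ converges in law to some $(X,y,D,M)$ satisfying (7). Realize this convergence almost surely. Then $J^\varepsilon\to b_1'(y)$ and $R^\varepsilon\to R$ locally uniformly, with $R=M$ in Case I and $R=D$ in Case II. By Gronwall's lemma again, $\zeta^\varepsilon$ converges locally uniformly to the solution of

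$$\zeta_t=\int_0^tb_1'(y_s)\zeta_s\,ds+R_t .$$

By (7), $(X,y,\zeta)$ satisfies (S).

In Case III, Brownian scaling puts the process in the setting of Proposition 2 with $\eta=\varepsilon^2$, $X^\eta_0=\varepsilon x_0$ and $Y^\eta=y_0+D^\eta+M^\eta$. So it is tight, and by (7) its limit points satisfy (S).

### Step 2. Uniqueness for (S) from any starting point

Let $(X,Z)$ satisfy (S) in a filtration $(\mathcal F_t)$, and let $Y$ be the $y$-component of $Z$. Let $\tau$ be the inverse of $\langle X\rangle$. Then $B=X\circ\tau$ is a Brownian motion started at $X_0$ in the filtration $\mathcal H_s=\mathcal F_{\tau_s}$. Its local time at zero is $\ell=L\circ\tau$. With $\hat M=M\circ\tau$, we have

$$\tau_s=\int_0^s\bar m(B_r,Y_{\tau_r})\,dr,\qquad\langle\hat M\rangle_s=\int_0^sA(Z_{\tau_r})\,d\ell_r. \tag{9}$$

We claim that *$\hat M$ remains a martingale in the larger filtration $\mathcal H_s\vee\sigma(B)$.*

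Let $\xi$ be bounded and $\sigma(B)$-measurable. By Itô's representation theorem, $\xi_s=\mathbb E[\xi\mid\mathcal H_s]$ is a constant plus a stochastic integral against $B$. By (4), $\langle B,\hat M\rangle=0$, so $\xi_s\hat M_s$ is a martingale. For $r<s$ and $E\in\mathcal H_r$, it follows that

$$\mathbb E\big[1_E\,\xi\,(\hat M_s-\hat M_r)\big]=\mathbb E\big[1_E(\xi_s\hat M_s-\xi_r\hat M_r)\big]=0 .$$

This proves the claim.

The bracket is a limit of sums of products of increments, so it is unchanged by the enlargement. Thus, under the conditional law given $B$, the process $\hat M$ is a continuous martingale with the bracket in (9), and $\ell$ is deterministic.

*Cases I and II.* Here $Y$ is the deterministic solution of $\dot y=b_1(y)$. The first equation in (9) is an integral equation for $\tau$ whose integrand is bounded and locally Lipschitz in $\tau$, uniformly in $r$. Picard iteration expresses $\tau$ as a fixed measurable function of $B$. Since $A$ depends only on $y$, the bracket $\langle\hat M\rangle$ is also a function of $B$.

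A continuous martingale that starts at zero and has a deterministic bracket is centred Gaussian, with independent increments and that bracket as its covariance. This determines the conditional law of $\hat M$ given $B$. It therefore determines the law of $(X,L,M)=(B,\ell,\hat M)\circ\tau^{-1}$. The linear equation for $\zeta$ in (S) then determines the law of $(X,Z)$.

*Case III.* Condition on $B$, and write

$$Y\circ\tau=Y_0+\int_0^\cdot\beta(Y\circ\tau)\,d\ell+\hat M .$$

By (9), this process is constant on every interval on which $\ell$ is constant. Since $\ell_\infty=\infty$, it equals $U\circ\ell$ for a unique continuous process $U$. A deterministic time change shows that $U-Y_0-\int\beta(U)\,du$ is a martingale with bracket $\int\alpha(U)\,du$.

So, given $B$, the process $U$ has the law of the unique weak solution of (1). This determines the law of $(B,U)$. By (9), $\tau=\int_0^\cdot\bar m(B,U\circ\ell)\,dr$, so the law of $(X,Y)=(B,U\circ\ell)\circ\tau^{-1}$ is determined too.

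Steps 1 and 2 prove the convergence and part (a).

### Step 3. The Markov property

By (3),

$$L_t=\lim_{\delta\to0}\frac1{2\delta}\int_0^t1_{\{|X_s|<\delta\}}\,a(X_s,Z_s)\,ds,$$

so $L$ is an additive functional of the path. The martingale conditions in (S) are therefore preserved by shifting time and conditioning on the past. Given the path up to time $s$, the process $(X,Z)_{s+\cdot}$ satisfies (S) from $(X_s,Z_s)$. By Step 2, its conditional law depends only on $(X_s,Z_s)$. This is the Markov property, obtained from uniqueness in the usual way [8, §6.2]. ∎

## 5. The martingale problem

To prove (b), we show that the martingale problem is equivalent to (S). One computation serves both directions.

**Lemma 3.** *Let $X$ be a continuous local martingale and $Z$ a continuous adapted process, with $d\langle X\rangle=a(X,Z)1_{\{X\ne0\}}dt$. Suppose that $N^f$ is a local martingale for every smooth $f$ vanishing on a strip around $\{x=0\}$. Then, for every $f\in\mathcal C$ with $f(0,\cdot)=0$, the process*

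$$f(X_t,Z_t)-\int_0^t1_{\{X_s\ne0\}}\mathcal Lf(X_s,Z_s)\,ds-\int_0^t\Gamma f(Z_s)\,dL_s \tag{10}$$

*is a local martingale.*

*Proof.* Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Put $f_\delta=\chi(x/\delta)f$, so that $N^{f_\delta}$ is a local martingale.

Write $u=x/\delta$. For $0<\pm u\le1$, we have $f_x=f_x(0\pm,z)+o(1)$ and $f/\delta=uf_x(0\pm,z)+o(1)$ as $\delta\to0$, locally uniformly in $z$. Therefore

$$\mathcal Lf_\delta=\chi(u)\,\mathcal Lf+\frac a{2\delta}\Big[(u\chi(u))''f_x(0\pm,z)+o(1)1_{\{0<|u|\le1\}}\Big].$$

The function $(u\chi)''$ vanishes near $0$, and has integral $1$ over $(0,\infty)$ and $-1$ over $(-\infty,0)$. Apply (6) to the constant sequence $(X,Z,\langle X\rangle,L)$. It shows that the first term in the bracket contributes $\int_0^t\Gamma f(Z)\,dL$ to the limit of $\int_0^t\mathcal Lf_\delta\,ds$. By (3), the second contributes at most $o(1)\sup_xL(t,x)$. Hence $N^{f_\delta}$ converges almost surely, locally uniformly, to (10). ∎

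### (S) implies the martingale problem

Under (S), $X$ spends zero time at $0$, by (3). The hypothesis of Lemma 3 holds by Itô's formula, because $dL$ and $d\langle M\rangle$ are carried by $\{X=0\}$.

Given $f\in\mathcal C_0$, let $g=f(0,\cdot)$. Apply Itô's formula to $g(Z)$ and Lemma 3 to $f-g$. Adding the results shows that $N^f-\int\Gamma f(Z)\,dL$ is a local martingale. Since $N^f$ is bounded on bounded time intervals, it is a submartingale when $\Gamma f\ge0$.

### The martingale problem implies (S)

*Test functions.* The coefficients need not be smooth, so we mollify at scale $|x|$. Fix an even $\rho\in C_c^\infty(\mathbb R^n)$ with integral $1$. For continuous $h$, put

$$h^\sharp(x,z)=\int h(z+xw)\rho(w)\,dw .$$

This is smooth for $x\neq0$. If $\partial^j$ is any derivative of order $j\ge1$ in $(x,z)$, then $x^j\partial^jh^\sharp$ is an integral of the same form whose kernel has integral zero. So $x^j\partial^jh^\sharp\to0$ as $x\to0$, locally uniformly in $z$.

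If $h\in C^1$, differentiate once under the integral first. The same argument then gives $x\,\partial^2h^\sharp\to0$. Also $\partial_xh^\sharp\to0$, since $\rho$ is even.

Consequently, the following functions belong to $\mathcal C$ and vanish at $x=0$:

- $q=x^2m_\pm^\sharp$ on $\{\pm x\ge0\}$, for which $\Gamma q=0$ and $\mathcal Lq(0,\cdot)=1$;
- $p_h=|x|h^\sharp$ with $h\in C^1_c$, for which $\Gamma p_h=h$.

*The process $X$.* Let $(X,Z)$ solve the martingale problem. Suppose $f\in\mathcal C$ satisfies $f(0,\cdot)=0$ and $\Gamma f=0$. These properties survive multiplication by smooth compactly supported cutoffs $\theta_1(x)\theta_2(z)$ equal to $1$ on large balls. Hence $N^f$ is a local martingale.

Taking $f=x$ shows that $X$ is a local martingale. Taking $f=x^3$ and comparing with Itô's formula gives $X\,d\langle X\rangle=Xa\,dt$. Together with (3), this gives $d\langle X\rangle=a1_{\{X\ne0\}}dt$, so Lemma 3 applies.

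For $f=q$, both $N^q$ and (10) are local martingales. Their difference is the continuous nondecreasing process $\int_0^t1_{\{X=0\}}ds$, which must therefore vanish. Thus $d\langle X\rangle=a\,dt$.

*The process $Z$.* Let $g\in C_c^\infty(\mathbb R^n)$ and $h\in C_c^1(\mathbb R^n)$ with $h\le Gg$. The function $f=\theta_1(x)(g-p_h)$ lies in $\mathcal C_0$ and has $\Gamma f=Gg-h\ge0$. So $N^{g-p_h}$ is a local submartingale. Adding (10) for $p_h$ shows that

$$g(Z_t)-\int_0^t(F\cdot\nabla g)(Z_s)\,ds-\int_0^th(Z_s)\,dL_s \tag{11}$$

is a local submartingale. On $[0,T]$ it is dominated by the integrable variable $C(1+T+L_T)$, so it is a submartingale.

Let $h\to Gg$ uniformly from below, and then repeat the argument with $-g$. It follows that (11) with $h=Gg$ is a martingale. Choose $g$ equal to $z_i$, and then to $z_iz_j$, on large balls. The first choice shows that $M$ is a local martingale. The second, compared with the product rule for $Z^iZ^j$, gives $d\langle M^i,M^j\rangle=A_{ij}(Z)\,dL$. This is (S).

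If $\gamma$ and $A$ are $C^1$, we may take $h=Gg$ from the start. Then every test function used has $\Gamma f=0$. This completes the proof of the theorem. ∎

## 6. Why the formulation in [1] needs repair

This section is not part of the proof. Take Case I with $d=k=1$, $\varphi=1$, $b_1=b_2=0$ and $\alpha(y_0)>0$. Replacing $\sigma$ by $2\sigma$ doubles $\zeta$, so it changes the limit law. In each example below it leaves the operator and its test functions unchanged. The corresponding martingale problem therefore has at least two solutions.

**The condition $\nabla_zf\in C^1(\mathbb R^{1+n})$.** It makes $f(x,z)-f(x,z')$ a $C^1$ function of $x$, so the jump of $f_x$ at $x=0$ does not depend on $z$. Let $\sigma$ depend only on $x$, so that $\alpha$ is a positive constant. Then $\Gamma f=0$ forces $f_{\zeta\zeta}(0,\cdot)$ to be constant. Since $f$ vanishes at infinity, both $f(0,\cdot)$ and the jump are zero. The test functions thus do not depend on $\alpha$.

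This condition appears to be a slip. The appendix of [1] uses the functions $y_k-|x|\beta_k(y)$, which in general violate it.

**Using only $\Gamma f=0$ when $\alpha$ is rough.** For $f\in\mathcal C$, the derivatives $f_{xx}$ and $f_y$ are locally bounded, and

$$f_x(0\pm,y,\zeta)=\pm\frac{f(\pm r,y,\zeta)-f(0,y,\zeta)}r+O(r).$$

Comparing two points $y,y'$ with $r=|y-y'|^{1/2}$ shows that the jump of $f_x$ is locally $\frac12$-Hölder in $y$. If $\alpha$ is $\frac12$-Hölder on no interval, then $\Gamma f=0$ forces the smooth function $f_{\zeta\zeta}(0,\cdot)$ to vanish. Again $\sigma$ and $2\sigma$ have the same test functions.

Such an $\alpha$ occurs under (H1)–(H4). Take $\theta\in C_c^\infty(0,1)$ with $\int\theta^2=1$. Let the sequence $(s_j)$ list the number $8^{-i}$ exactly $32^i$ times, for each $i\ge1$. Then

$$\sigma(x,y)=\sum_j\theta(x-j)\,s_j\sin(y/s_j)$$

is Lipschitz and satisfies (H2), and $\alpha(y)=\sum_{i\ge1}2^{-i}\sin^2(8^iy)$. This is a Weierstrass function, which at no point satisfies a Hölder condition of order greater than $\frac13$ [9].
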